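# Parametric control of the entire wave profile in the modified Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that temporal variation of the dispersion and nonlinearity coefficients of the modified Korteweg–de Vries (MKdV) equation controls the whole shape of a localized wave. Any Schwartz pulse can be carried, in any prescribed time, arbitrarily close in Sobolev norm to any profile with the same $L^2$ norm. No forcing, gain or spatial inhomogeneity is used, and the ratio of the two coefficients need take only two values. In particular, a soliton can be compressed, broadened, inverted or split with arbitrarily little radiation.

---

The MKdV equation is a basic model for long dispersive waves with cubic nonlinearity, such as those in layered fluids, plasmas and anharmonic lattices. With constant coefficients it is integrable, and its solitons travel without change of shape.

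Variable coefficients have been widely studied as a means of steering these waves. Pradhan and Panigrahi [1] found exact cnoidal and soliton solutions when the nonlinearity and dispersion coefficients are proportional. Their waves can be accelerated, but the amplitude and width stay fixed. Popovych and Vaneeva [2] showed that proportionality is exactly the condition for reduction to constant coefficients by a point transformation. Changes of amplitude are known from adiabatic perturbation theory for KdV-type waves [3], and from models with additional nonisospectral terms [4].

The closest rigorous control result is due to Muñoz [5]. Using an added gain term $a(t,x)u$, he carries a soliton, in large time, close to a soliton of another size, without precise control of its position. Control between arbitrary states of equal norm has been obtained for Schrödinger equations [6,7] and for a linear KdV–Schrödinger equation [8]. In all of these control results the control acts through functions of $x$.

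Our aim is to determine what the spatially uniform coefficients of [1] can achieve alone. We show that, starting from any Schwartz pulse, the closure of the set of attainable profiles is the entire $L^2$ sphere. As in [6,8], we control a phase first and a modulus afterwards. Here the phase is that of the Fourier transform, and the nonlinearity has to produce it. The pulse is dispersed, a weak third harmonic is generated, and this harmonic is converted back after a delay. Phase shifts from such cascading are familiar in optics [9].

The equation to be controlled is

$$u_t+\alpha(t)u_x-\beta(t)u^2u_x+\gamma(t)u_{xxx}=0,\qquad x\in\mathbb R, \tag{1}$$

with $u$ real. The coefficient $\alpha$ only translates the solution, so we set $\alpha=0$ during the derivation.

Fix an integer $s\ge3$. Let $H$ be the real space $H^s(\mathbb R)$, with inner product $\langle f,g\rangle=\int(fg+\partial^sf\,\partial^sg)$ and norm $\|\cdot\|$. We write $\|\cdot\|_2$ for the $L^2$ norm, $\mathcal S$ for the real Schwartz class, and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$. Let $M^\kappa_t$ be the flow of $u_t+u_{xxx}=\kappa u^2u_x$. The Airy group $S(t)=M^0_t$ multiplies $\hat f$ by $e^{it\xi^3}$.

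Besides stationary phase, three published facts are used.

- The maps $M^\kappa_t$, $t\in\mathbb R$, form a group of homeomorphisms of $H$ preserving $\|\cdot\|_2$ [10]. They also preserve $\mathcal S$ [11].
- The Airy group satisfies [10]
$$\|\partial_xS(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_2,\qquad \|S(t)f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{H^{1/4}}. \tag{2}$$
- For a nonempty closed set in a Hilbert space, the points having a nearest point in that set contain a dense $G_\delta$ [12].

Fix real numbers $\kappa_1\ne\kappa_2$ and a nonzero $u_{\rm in}\in\mathcal S$. Its *orbit* is the set of its images under finite compositions of the maps $M^{\kappa_1}_t$ and $M^{\kappa_2}_t$, $t\in\mathbb R$. Let $\mathcal C$ be the closure of the orbit in $H$. We identify $\mathcal C$ in six steps.

**Step 1: $\mathcal C$ is invariant under every $M^\kappa_t$.**

Write $(\kappa,1)=c_1(\kappa_1,1)+c_2(\kappa_2,1)$. Let $(\beta_h,\gamma_h)$ alternate between $2c_1(\kappa_1,1)$ and $2c_2(\kappa_2,1)$ on intervals of length $h$. If $v$ is in the orbit, the corresponding solution $u_h$ of (1) with datum $v$ stays in the orbit. Put $u=M_t^\kappa v$ and

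$$\tilde u=u+u^2u_x\int_0^t(\beta_h-\kappa)\,dt'-u_{xxx}\int_0^t(\gamma_h-1)\,dt'.$$

Both integrals are $O(h)$. On bounded time intervals, $\tilde u$ therefore solves the equation for $u_h$ up to $O(h)$ in $H$. The difference $w=u_h-\tilde u$ obeys

$$w_t+\gamma_hw_{xxx}=\beta_h\,\partial_x\big(\tilde u^2w+\tilde uw^2+w^3/3\big)+O(h),\qquad w(0)=0.$$

Pair this with $w$ in $H$ and integrate the top-order term by parts. This gives $|\frac{d}{dt}\|w\||\lesssim\|w\|+h$ while $\|w\|\le1$. Hence $u_h(t)\to M^\kappa_tv$ as $h\to0$, and $M_t^\kappa v\in\mathcal C$. Continuity extends this to all $v\in\mathcal C$.

**Step 2: Vector fields tangent to $\mathcal C$.**

We use Bony's invariance argument [13]. For related results in Hilbert space, see [14]. Call a continuous polynomial map $Z:H\to H$ *tangent* if

$$\langle f-u,Z(u)\rangle=0\quad\text{whenever $u$ is a point of $\mathcal C$ nearest to $f\in H$.} \tag{3}$$

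This condition is preserved by linear combinations and pointwise limits. It holds if, for each $u\in\mathcal C$, the set $\mathcal C$ contains points $u\pm\epsilon Z(u)+o(\epsilon)$ as $\epsilon\downarrow0$.

The local flow of a tangent field preserves $\mathcal C$. To see this, let $d$ be the distance to $\mathcal C$, and suppose $f$ has a nearest point $u$. Then

$$d(f+hZ(f))^2\le d(f)^2+2h\langle f-u,Z(f)-Z(u)\rangle+h^2\|Z(f)\|^2\le(1+K|h|)d(f)^2+Kh^2,$$

with $K$ uniform on bounded sets. By density, the outer inequality holds for every $f$. Gronwall's inequality, applied to $d^2$ along an integral curve, proves invariance.

The commutator of the flows of two fields $A,B$ is $u+h^2[A,B](u)+O(h^3)$, where $[A,B]=DB\,A-DA\,B$. Exchanging $A$ and $B$ reverses the sign. Thus brackets of tangent fields are tangent.

Now define the symmetric trilinear maps

$$N_t(f,g,h)=S(-t)\,\partial_x\big(S(t)f\cdot S(t)g\cdot S(t)h\big),\qquad X_\phi=\int\phi(t)N_t\,dt,$$

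and abbreviate $X_\phi(f)=X_\phi(f,f,f)$. On a time interval $J$ use the norm

$$\|u\|_J=\|u\|_{L^\infty_tH}+\|\partial_x^{s+1}u\|_{L_x^\infty L^2_t}+\|u\|_{L^4_xL^\infty_t}.$$

Then

$$\|\partial_x(u_1u_2u_3)\|_{L^2(J;H)}\lesssim(1+|J|)^{1/2}\prod_j\|u_j\|_J. \tag{4}$$

Indeed, when $s+1$ derivatives fall on one factor, Hölder's inequality applies with the last two norms. All other terms are bounded by Sobolev embedding. By (2) and (4), $X_\phi$ is bounded on $H$, with norm $\lesssim\sum_n\|\phi\|_{L^2(n,n+1)}$.

Take $J=[t_1,t_2]$. By (2) and Minkowski's inequality, the Duhamel integral is bounded from $L^1(J;H)$ into $\|\cdot\|_J$. For small $|\epsilon|$, (4) then allows us to solve

$$u(t)=S(t)f+\epsilon\int_{t_1}^tS(t-t')\,\partial_x(u^3)\,dt'$$

by contraction, with $\|u-S(t)f\|_J=O(\epsilon)$. Consequently

$$S(-t_2)M^{3\epsilon}_{t_2-t_1}S(t_1)f=f+\epsilon X_{1_J}(f)+O(\epsilon^2)\quad\text{in }H.$$

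By Step 1, $X_{1_J}$ is tangent. Approximation by step functions shows that $X_\phi$ is tangent for every $\phi\in\mathcal S$.

With $\tilde\phi(\Omega)=\int\phi(t)e^{it\Omega}dt$, the Fourier transform of $X_\phi(f,g,h)$ is

$$\frac{i\xi}{4\pi^2}\int_{\xi_1+\xi_2+\xi_3=\xi}\tilde\phi(\xi_1^3+\xi_2^3+\xi_3^3-\xi^3)\,\hat f(\xi_1)\hat g(\xi_2)\hat h(\xi_3)\,d\xi_1d\xi_2. \tag{5}$$

**Step 3: A bracket that rotates the Fourier phase.**

Let $m\in C_c^\infty(\mathbb R\setminus\{0\})$ be real and odd. Define $\phi\in\mathcal S$ by $\tilde\phi(24\xi^3)=8\pi^2i\,m(\xi)$. Choose $\psi\in\mathcal S$ so that $\tilde\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ is real, even, and equal to $1$ on the support of $\tilde\phi$. Choose a real $\chi\in C_c^\infty(1,2)$ with

$$\int\chi(r)\,dr=1,\qquad\int\chi(r)r^{-1}dr=\int\chi(r)r^{-2}dr=0.$$

For $L\ge20$ put

$$A_t=X_{\phi(\cdot-t)},\qquad B_t=X_{\psi(\cdot-t)},\qquad Y_L=\frac1L\int\chi(t/L)\,t^2\,[A_t,B_t]\,dt.$$

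The field $Y_L$ is a tangent quintic polynomial of norm $O(L^2)$. We claim that, for $v\in\mathcal S$,

$$\|Y_L(v)-Y(v)\|\lesssim L^{-3},\qquad\text{where}\quad\widehat{Y(v)}=i\,m\,|\hat v|^4\hat v. \tag{6}$$

Here and in Step 4, constants are uniform for $v$ in bounded subsets of $\mathcal S$.

For $n=3$ or $5$, let $F$ be a Schwartz function on $\mathbb R^n$ that vanishes in a fixed ball about the origin. Consider

$$I_t(\xi)=\int_{\sum\xi_j=\xi}e^{it(\sum\xi_j^3-\xi^3)}F\,d\xi_1\cdots d\xi_{n-1}.$$

The cubic case is familiar from modified scattering for MKdV [15]. The critical points are $\xi_j=\sigma_j\xi/k$, where $\sigma_j=\pm1$ and $k=\sum\sigma_j$ is positive and odd. The critical value is $(k^{-2}-1)\xi^3$. The Hessian determinant is $6^{n-1}\prod\xi_j\sum\xi_j^{-1}$, which has modulus $k(6|\xi|/k)^{n-1}$.

For $k=1$ the Hessian has signature zero. Indeed, the form $\sum\sigma_jy_j^2$ has signature $1$ on $\mathbb R^n$. It is positive on the vector $\sigma$, which spans the complement of $\{\sum y_j=0\}$ orthogonal with respect to this form.

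Use a partition of unity, homogeneous of degree zero, to isolate the rays of critical points. Away from them, the gradient of the phase is $\gtrsim\sum\xi_j^2\gtrsim1$ on the support of $F$. Integration by parts there gives rapid decay in both $t$ and $\xi$.

Near a ray we have $|\xi|\gtrsim1$, and we substitute $\xi_j=\xi y_j$. The phase is then fixed, the large parameter is $t\xi^3$, and the amplitude has fixed compact support and decays rapidly in $\xi$ with all its derivatives. With $\nu=(n-1)/2$, stationary phase [16, Theorem 7.7.5] gives

$$I_t(\xi)=\sum_k\sum_{l=0}^2t^{-\nu-l}e^{it(k^{-2}-1)\xi^3}F_{k,l}(\xi)+O\big(t^{-\nu-3}(1+|\xi|)^{-j}\big) \tag{7}$$

for $t\ge1$ and every $j$. The $F_{k,l}$ are Schwartz, vanish near $\xi=0$, and depend only on derivatives of $F$ at the corresponding critical points. In particular,

$$F_{1,0}(\xi)=\Big(\frac{\pi}{3|\xi|}\Big)^{\nu}\sum_{\sum\sigma_j=1}F(\sigma\xi).$$

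By (5), the Fourier transform of $A_t(v,v,B_t(v))$ has the form $I_t$ with $n=5$. Writing $\eta=\xi_3+\xi_4+\xi_5$, its amplitude is

$$F=-\frac{\xi\eta}{16\pi^4}\,\tilde\phi(\xi_1^3+\xi_2^3+\eta^3-\xi^3)\,\tilde\psi(\xi_3^3+\xi_4^3+\xi_5^3-\eta^3)\prod_{j=1}^5\hat v(\xi_j).$$

At a critical point with $k=1$, the argument of $\tilde\psi$ is zero unless $\sigma=(-,-,+,+,+)$. For this pattern $\eta=3\xi$, which is the third harmonic, and

$$F_{1,0}=-\frac1{48\pi^2}\,\tilde\phi(24\xi^3)\,\tilde\psi(-24\xi^3)\,|\hat v|^4\hat v.$$

The same formula holds with $\phi$ and $\psi$ exchanged. Since

$$[A_t,B_t](v)=3B_t(v,v,A_t(v))-3A_t(v,v,B_t(v)),$$

the coefficient $F_{1,0}$ of the bracket is

$$\frac{i}{8\pi^2}\operatorname{Im}\big(\tilde\phi\,\overline{\tilde\psi}\big)(24\xi^3)\,|\hat v|^4\hat v=i\,m\,|\hat v|^4\hat v.$$

Now multiply (7) by $t^2$ and average against $\chi$. The terms with $k=1$ and $l=1,2$ vanish by the moment conditions. The terms with $k=3,5$ are $O(L^{-j})$ in $H$ for every $j$, by integration by parts in $t$, since they vanish near $\xi=0$. The remainder is $O(L^{-3})$. This proves (6).

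**Step 4: A logarithmic stability bound.**

Since $Y_L$ has norm $O(L^2)$, (6) alone does not give convergence of the flows. We prove the much smaller bound

$$|\langle w,DY_L(v)w\rangle|\lesssim(\log L)\,\|w\|^2,\qquad v\in\mathcal S,\ w\in H. \tag{8}$$

By density we may take $w\in\mathcal S$. Set $|q|_*=\sum_{j=1}^{s+1}\|\partial_x^jq\|_\infty$. Leibniz's rule and integration by parts give

$$|\langle w,\partial_x(qw)\rangle|\lesssim|q|_*\|w\|^2. \tag{9}$$

Let $\rho=L^{1/3}+|x|$. For $L/20\le t\le3L$ and $j\ge1$ we have

$$|S(t)v|\lesssim\frac{L^{-1/4}\rho^{-1/4}}{1+|x|/L},\qquad|\partial_x^jS(t)v|\lesssim\frac{L^{-3/4}\rho^{1/4}}{1+|x|/L}. \tag{10}$$

Without the denominators, these follow from the convolution kernel $(3t)^{-1/3}\mathrm{Ai}(x/(3t)^{1/3})$ and the bounds $|\mathrm{Ai}(z)|\lesssim(1+|z|)^{-1/4}$ and $|\mathrm{Ai}'(z)|\lesssim(1+|z|)^{1/4}$. The identity $(x/t)S(t)v=S(t)(x/t+3\partial_x^2)v$ supplies the first denominator. For $|x|\ge L$, the second estimate follows from the first applied to $\partial^jv$.

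For Schwartz $v,g$ and times in $[L/20,3L]$, (10) implies

$$|S(t_1)v\cdot S(t_2)g|_*\lesssim\frac1L,\qquad\int\sup_t|S(t)v|^4dx\lesssim\frac{\log L}{L}. \tag{11}$$

Let $P_t=A_t(v,v,\cdot)$ and $Q_t=B_t(v,v,\cdot)$. Then

$$D[A_t,B_t](v)w=9(Q_tP_t-P_tQ_t)w+6B_t(v,A_t(v),w)-6A_t(v,B_t(v),w). \tag{12}$$

Below, $t\in[L,2L]$. In $A_t=\int\phi(\tau)N_{t+\tau}\,d\tau$, the range $|\tau|>L/20$ contributes a trilinear map of norm $O(L^{-j})$ for every $j$. The same is true of $B_t$. It is therefore enough to estimate the range $|\tau|\le L/20$.

Consider the first term of (12). In the $H$ norm of $N_{t+\tau}(v,v,w)$, the terms with no derivative on $(S(t+\tau)v)^2$ are controlled in $L^2_t$ by the first bound of (2) and the second bound of (11). The remaining terms carry at most $s$ derivatives of $w$, and are $O(L^{-1}\|w\|)$ by the first bound of (11). Integration in $\tau$ yields

$$\int_L^{2L}\big(\|P_tw\|^2+\|Q_tw\|^2\big)\,dt\lesssim\frac{\log L}{L}\|w\|^2. \tag{13}$$

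By (9) and (11), $|\langle w,P_tw\rangle|\lesssim L^{-1}\|w\|^2$. Hence $\|P_t+P_t^*\|\lesssim L^{-1}$, and likewise for $Q_t$. So (13) also holds for the adjoints, and the Cauchy–Schwarz inequality gives

$$\int_L^{2L}|\langle w,(Q_tP_t-P_tQ_t)w\rangle|\,dt\lesssim\frac{\log L}{L}\|w\|^2.$$

For the last term of (12), apply (7) with $n=3$ to $B_t(v)$. The terms with $k=1$ vanish because $\tilde\psi=0$ near zero. Thus

$$B_t(v)=t^{-1}S(-8t/9)g+e_t,\qquad\|e_t\|_{H^{s+2}}\lesssim t^{-2},$$

with $g$ Schwartz. Both $t+\tau$ and $t/9+\tau$ lie in $[L/20,3L]$, so (11) gives

$$|S(t+\tau)v\cdot S(t+\tau)B_t(v)|_*\lesssim L^{-2}.$$

By (9), $|\langle w,A_t(v,B_t(v),w)\rangle|\lesssim L^{-2}\|w\|^2$. The middle term of (12) is treated in the same way. The weight $L^{-1}\chi(t/L)t^2$ is $O(L)$, so integration over $[L,2L]$ proves (8).

**Step 5: $\mathcal C$ is invariant under every change of Fourier phase.**

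Let $v\in\mathcal C\cap\mathcal S$, and define $\hat v_r=e^{irm|\hat v|^4}\hat v$ for $0\le r\le1$. This family is bounded in $\mathcal S$ and solves $dv_r/dr=Y(v_r)$.

Suppose $v_{r_0}\in\mathcal C$. The solution of $du/dr=Y_L(u)$ with $u(r_0)=v_{r_0}$ remains in $\mathcal C$ as long as it exists. Put $w=u-v_r$. By (6), (8) and Taylor's formula,

$$\frac12\frac d{dr}\|w\|^2\le K\big((\log L)\|w\|^2+L^2\|w\|^3+L^{-3}\|w\|\big)$$

for $\|w\|\le1$, with $K$ independent of $L$ and $r_0$.

As long as $\|w\|\le L^{-2}$ and $0\le r-r_0\le1/(4K)$, Gronwall's inequality gives

$$\|w\|\le L^{-3}L^{2K(r-r_0)}\le L^{-5/2}.$$

This improves the assumed bound, so $u$ exists and satisfies it throughout that interval. Letting $L\to\infty$ shows that $v_r\in\mathcal C$ there. Finitely many repetitions give $v_1\in\mathcal C$.

For a real, odd, measurable function $\theta$, let $U_\theta$ be the isometry of $H$ that multiplies $\hat f$ by $e^{i\theta}$. Choose functions $m_n$ as in Step 3 converging almost everywhere to $\theta/|\hat v|^4$ on $\{\hat v\ne0\}$. Dominated convergence gives $U_\theta v\in\mathcal C$. The orbit consists of Schwartz functions and is dense in $\mathcal C$, so

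$$U_\theta\,\mathcal C=\mathcal C\quad\text{for every }\theta. \tag{14}$$

**Step 6: $\mathcal C$ is the whole sphere.**

The set of $f\in H$ with $\hat f\ne0$ almost everywhere is a dense $G_\delta$. Indeed, it is the intersection over $n$ of the open sets on which $\{|\xi|\le n:\hat f=0\}$ has measure less than $1/n$. For any $f$, it contains $f+ce^{-x^2}$ for all but countably many real $c$.

By [12] and Baire's theorem, there is therefore a dense set of $f$ that have this property and also have a nearest point $u\in\mathcal C$. Fix such a pair. By (14), $\hat u/\hat f\ge0$ almost everywhere, since otherwise aligning the phases would reduce the distance. Put

$$W=(1+\xi^{2s})(\hat f-\hat u).$$

Again by (14), $U_\theta u$ is nearest to $U_\theta f$. Apply (3) to $X_\phi$, where $\phi$ is now a centered Gaussian, so that $\tilde\phi>0$:

$$\langle U_\theta(f-u),X_\phi(U_\theta u)\rangle=0. \tag{15}$$

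Choose $\xi_0,\dots,\xi_3$ with zero sum and distinct nonzero moduli. Take small intervals $J_1,J_2,J_3$ about $\xi_1,\xi_2,\xi_3$, and set $J_0=-(J_1+J_2+J_3)$. The eight intervals $\pm J_j$ are then disjoint. Let $\theta$ equal the constant $\pm\theta_j$ on $\pm J_j$, and zero elsewhere.

The left side of (15) is a trigonometric polynomial in $\theta_0,\dots,\theta_3$. The coefficient of $e^{i(\theta_0+\cdots+\theta_3)}$ comes from placing the four factors in $J_0,\dots,J_3$, one in each, and it must vanish. Write this coefficient using (5) and shrink the intervals. The integrand is locally integrable, being a product of four $L^2_{\rm loc}$ factors on the hyperplane. Lebesgue differentiation gives

$$\sum_{j=0}^3\xi_jW(\xi_j)\prod_{k\ne j}\hat u(\xi_k)=0\quad\text{for almost every }(\xi_j)\text{ with }\sum\xi_j=0. \tag{16}$$

We next show that $E=\{\hat u\ne0\}$ has full measure. It is symmetric and has positive measure. Off $E$ we have $W=(1+\xi^{2s})\hat f\ne0$, so (16) says that almost every triple in $E^3$ has its sum in $E$. Hence $E$ contains almost every point where $1_E*1_E*1_E>0$.

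By Steinhaus's theorem, $1_E*1_E>0$ on some interval $(-\delta,\delta)$. Thus $E$ contains, up to a null set, the $\delta$-neighborhood of the essential support of $1_E$. This forces $E$ to have full measure.

The function $G=\xi W/\hat u$ is now defined almost everywhere, and is real and odd. Equation (16) becomes

$$G(\xi_1+\xi_2+\xi_3)=G(\xi_1)+G(\xi_2)+G(\xi_3)\quad\text{almost everywhere.}$$

To see that $G$ is locally bounded, let $E_R=\{|\xi|\le n:|G|\le R\}$. As $R\to\infty$, the triple convolution of $1_{E_R}$ converges uniformly to that of $1_{[-n,n]}$. It is therefore positive on $[-n,n]$ for large $R$, and then $|G|\le3R$ almost everywhere on $[-n,n]$.

Applying $\partial_{\xi_1}\partial_{\xi_2}$ in distributions gives $G''=0$. So $G=\lambda\xi$ for a real constant $\lambda$, that is,

$$\hat f-\hat u=\frac{\lambda\,\hat u}{1+\xi^{2s}}. \tag{17}$$

Since $\hat f$ and $\hat u$ have the same phase, (17) shows that $|\hat f|-|\hat u|$ has a single sign. Consequently

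$$\|f-u\|_2^2\le\big|\,\|f\|_2^2-\|u_{\rm in}\|_2^2\,\big|. \tag{18}$$

Finally, let $u_{\rm out}\in H$ satisfy $\|u_{\rm out}\|_2=\|u_{\rm in}\|_2$. Take $f_n\to u_{\rm out}$ in $H$ from the dense set above, with nearest points $u_n$ and constants $\lambda_n$. By (18), $u_n\to u_{\rm out}$ in $L^2$. The $L^2$ norm of $\hat u_n/(1+\xi^{2s})$ then has a nonzero limit, so (17) gives $\lambda_n\to0$. Using (17) once more,

$$\|f_n-u_n\|\le|\lambda_n|\,\|u_{\rm in}\|_2\to0.$$

Hence $u_{\rm out}\in\mathcal C$.

It remains to return to (1). On a time interval where $\beta=\kappa_j\gamma$, the solution advances by $M_t^{\kappa_j}$ with $t=\int\gamma$. Every point of the orbit is therefore reached exactly by taking $\gamma$ to be a finite sum of smooth bumps on disjoint subintervals of $(0,T)$. A prescribed $\alpha$ is absorbed by translating the target. Other Sobolev indices follow by first approximating the target by a Schwartz function of the same $L^2$ norm. We have proved the following.

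**Theorem.** *Let $\kappa_1\ne\kappa_2$, $T>0$, $s\ge0$ and $\alpha\in C[0,T]$. Let $u_{\rm in}\in\mathcal S$ and $u_{\rm out}\in H^s(\mathbb R)$ be real, with equal $L^2$ norms. For every $\varepsilon>0$ there are $\beta,\gamma\in C_c^\infty(0,T)$ such that the solution of (1) with $u(0)=u_{\rm in}$ exists on $[0,T]$, remains in $\mathcal S$, and satisfies*

$$\|u(T)-u_{\rm out}\|_{H^s}<\varepsilon.$$

*The coefficients can be chosen so that, at each time, either $\beta=\kappa_1\gamma$ or $\beta=\kappa_2\gamma$.*

The result is sharp in three respects:

- Equal norms are necessary, because (1) conserves $\int u^2$.
- One ratio, as in [1], is not enough, because the conserved energy then keeps the solution bounded in $H^1$.
- The error cannot in general be zero, because (1) also conserves $\int u$.

We now apply the theorem to solitons, with $\alpha=0$. The profile $\Psi_{a,\ell}=a\,\mathrm{sech}(x/\ell)$ is a soliton for the ratio $\kappa=-6/(a\ell)^2$. It has $\int\Psi_{a,\ell}=\pi a\ell$ and $\int\Psi_{a,\ell}^2=2a^2\ell$.

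**Case I**: Compression, broadening and inversion.

The soliton $\Psi_{a,\ell}$ can be brought arbitrarily close to $\Psi_{a',\ell'}(x-x_0)$ if and only if

$$a'^2\ell'=a^2\ell.$$

The final width, position and polarity are thus all free. An exact transition would also require $a'\ell'=a\ell$, which forces $a'=a$ and $\ell'=\ell$. This explains why the exact sech solutions of [1] have fixed amplitude and width. The restriction disappears once an arbitrarily small error in $H^s$ is allowed.

**Case II**: Splitting.

For a fixed ratio $\kappa<0$, a soliton of amplitude $a$ has $\int u^2=2|a|\sqrt{6/|\kappa|}$. Choose amplitudes $a_1,\dots,a_n$ of any signs with $\sum|a_j|=|a|$. The $L^2$ norm of the corresponding soliton train tends to that of the original soliton as the separations grow. One soliton can therefore be carried to within $\varepsilon$ of any sufficiently separated train with these amplitudes. It can likewise be brought arbitrarily close to any breather of equal norm.

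**Case III**: Prescribed laws of motion.

Let $a(t)$, $\ell(t)>0$ and $x_0(t)$ be continuous on $[0,T]$, with $2a^2\ell=\|u_{\rm in}\|_2^2$. Divide $[0,T]$ into intervals on which $\Psi_{a(t),\ell(t)}(x-x_0(t))$ varies by less than $\varepsilon/2$ in $H^s$. Apply the theorem, with error $\varepsilon/2$, on a short initial part of each interval, and set $\beta=\gamma=0$ on the rest. This can be repeated because the state remains in $\mathcal S$. The solution then follows the prescribed amplitude, width and position to within $\varepsilon$, except on a set of times of measure less than $\varepsilon$.

To conclude, the $L^2$ norm is the only obstruction to reshaping a Schwartz pulse approximately through the coefficients of the MKdV equation. Switching between two integrable media already suffices. The proof uses dispersion of both signs, and it gives no bound on the size of the coefficients or the number of switches. It does not cover periodic waves, kinks or arbitrary slowly decaying initial data.
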